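\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}

\title{\bf Stochastic spikes: a sharp criterion for one variable and the strong noise limit of $d$-level systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bauer and Bernard conjectured that a one-dimensional diffusion with an attractive fixed point and an infinitesimal repulsion converges, at strong noise, to a reflected Brownian motion parametrized by its local time, and so to a Poisson process of spikes. We give a necessary and sufficient condition for this behavior. It proves both of their conjectures, and it holds automatically for analytic coefficients. We describe the limits that occur when it fails, and give an explicit family of equations in which the Poisson clock turns into a stable one.

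We then determine the spikes of a quantum system with any finite number of levels under strong monitoring of commuting observables. Each spike involves two levels only, the spikes form an explicit Cox process, and for ideal detectors each carries a coherence whose law we compute.
\end{abstract}

\section{Introduction}

We study the limit $\epsilon\to0^+$, $\lambda=\lambda(\epsilon)\to\infty$ of the stochastic differential equation (SDE)
\begin{equation}\label{sde}
dX_t=\frac{\lambda^2}{2}\big(\epsilon a(X_t)-b(X_t)\big)dt+\lambda c(X_t)\,dB_t,\qquad X_0=y>0 .
\end{equation}
At $\epsilon=0$ the origin attracts the trajectories, and for $\epsilon>0$ the $a$-term keeps them from reaching it. Let $h_0,h_1$ be primitives of $b/2c^2$ and $-a/2c^2$. The scale functions without and with repulsion, and the invariant measure, are
\[
q(x)=\int_0^xe^{2h_0},\qquad s_\epsilon(x)=q(y)+\int_y^xe^{2h_0+2\epsilon h_1},\qquad m_\epsilon(dx)=\frac{dx}{c^2(x)s_\epsilon'(x)} .
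\]
Our standing assumptions are taken from \cite[Section 6.1]{BB}. The coefficients are continuous on $]0,\infty[$, with $c>0$ and with $a\ge0$ near $0$. The function $q$ is finite and unbounded, and $s_\epsilon$ maps $]0,\infty[$ onto $\R$ for all small $\epsilon$.

The prototype is $a=1$, $b(x)\propto x$, $c(x)=x$. For it, and for a family of scale invariant equations, Bauer and Bernard \cite{BB} showed that $q(X)$ becomes a reflected Brownian motion parametrized by its local time. The excursions then take no time and appear as spikes. They conjectured this description, and the corresponding law of the passage times, in general, under a list of conditions $i)$--$ix)$.

Kolb and Liesenfeld \cite{KL} obtained the law of the passage times under moment conditions on regeneration cycles. They checked these for asymptotically linear coefficients and for homodyne detection. Bernardin, Chetrite, Chhaibi, Najnudel and Pellegrini \cite{BCCNP} proved Hausdorff convergence of the graph for equations with two fixed points, $b=0$ and $a\neq0$ at these points, and for Rabi oscillations. One-dimensional equations with Poisson noise are treated in \cite{BT}.

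We show that the behavior of (\ref{sde}) is decided by a single measure on $\R$,
\[
\nu_\epsilon:=\text{the image of }\lambda^{-2}m_\epsilon\text{ under }s_\epsilon .
\]
Let $T_{y\to z}$ be the passage time at $z>y$. Let $t_\epsilon(\tau)$ be the inverse of the effective time $\tau=\lambda^2\int_0^t(cq')^2(X_u)du$ of \cite{BB}. Given $\hat J>0$, define the spiky set
\[
\K=(\R_+\times\{0\})\cup\bigcup_{n\ge0}\{t_n\}\times[0,x_n].
\]
Here $(t_n,x_n)_{n\ge1}$ is a Poisson process with intensity $\hat J\,dt\,dq(x)/q(x)^2$, $t_0=0$, and $x_0$ is independent with $\mathbb P[x_0>z]=q(y)/q(z)$ for $z\ge y$.

\begin{prop}\label{main}
For any $\lambda(\epsilon)\to\infty$ and $\hat J>0$, the following are equivalent.\\
(i) $\nu_\epsilon$ converges vaguely on $\R$ to $\delta_0/2\hat J$.\\
(ii) The process $\tau\mapsto(t_\epsilon(\tau),q(X_{t_\epsilon(\tau)}))$ converges in law, locally uniformly, to $(L_\tau/\hat J,|\tilde W_\tau|)$, where $\tilde W$ is a Brownian motion started at $q(y)$ and $L$ is its local time at $0$.\\
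(iii) For every $T>0$, the graph of $X$ over $[0,T]$ converges in law, for the Hausdorff distance, to $\K\cap\{t\le T\}$.\\
(iv) For one $z>y$, or equivalently for all of them, and for all $\sigma>0$,
\[
\E[e^{-\sigma T_{y\to z}}]\to\frac{1+\sigma q(y)/\hat J}{1+\sigma q(z)/\hat J}.
\]
\end{prop}

Statement (ii) is the first conjecture of \cite{BB}, and (iii)--(iv) are the second. Changing $y$ shifts $s_\epsilon$ by $o(1)$, so (i) does not depend on the starting point. For the scaling proposed in \cite{BB} we obtain:

\begin{cor}\label{conj}
Assume that $m_\epsilon$ has finite mass $Z_\epsilon$, that $\pi_\epsilon:=m_\epsilon/Z_\epsilon\to\delta_0$, and that $\lambda^2=2\hat JZ_\epsilon$. Then the two conjectures hold if and only if
\begin{equation}\label{crit}
\pi_\epsilon\{x:\ s_\epsilon(x)<-\delta\}\to0\quad\text{for every }\delta>0 .
\end{equation}
This is the case under each of the following hypotheses.\\
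(a) Condition $ix)$ of \cite{BB} holds:\footnote{In \cite{BB} the interval in the integrand is printed as $[0,z]$. It must be read as $[0,u]$, since otherwise the integral is infinite.} $\lim_{z\to0}\limsup_{\epsilon\to0}\int_0^z\pi_\epsilon([0,u])^2ds_\epsilon(u)=0$.\\
(b) Near $0$, each of $a,b,c$ is a real power of $x$ times a function analytic at $0$.\\
(c) $a$ has a finite positive limit at $0$, and $b/a$ is nondecreasing near $0$.
\end{cor}

Case (a) proves the conjectures as they were posed. Case (b) includes $a=x^p$, $b\propto x^n$, $c=x^k$ without the relation $n=2k-1$ required in \cite{BB}. Case (c) needs no further assumption on the noise.

When (i) fails, the heights of the spikes remain universal but their times do not:

\begin{prop}\label{other}
If $\lambda\to\infty$ and the variables $T_{y\to z}$ are tight, every sequence $\epsilon\to0$ has a subsequence along which $\nu_\epsilon$ converges vaguely to a Radon measure $\nu$ on $]-\infty,0]$. If $\nu=0$ then $T_{y\to z}\to0$ in probability. Otherwise the graph of $X$, suitably parametrized, converges in law and locally uniformly to a spiky curve. After the initial spike, its tips are $(S(l_n),x_n)$, where $(l_n,x_n)$ is Poisson with intensity $dl\,dq/q^2$ and $S$ is an independent subordinator, given by (\ref{sub}) below.
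\end{prop}

Such limits do occur. The example of Section \ref{sec:ex} shows that $ix)$ is not necessary, and also that it cannot simply be dropped.

The description of spikes with several components was raised as a problem in \cite{BB,KL,BBCCNP}. We solve it for monitored quantum systems with any finite number of levels. This is Proposition \ref{quantum}, stated in Section \ref{sec:QM}. Sections \ref{sec:time}--\ref{sec:classes} treat one variable, and Section \ref{sec:multi}, which is independent of them, proves Proposition \ref{quantum}.

\section{Motivation from Quantum Mechanics}\label{sec:QM}

\subsection{Monitoring a $d$-level system}

Let $N_\alpha=\mathrm{diag}(n_{\alpha1},\dots,n_{\alpha d})$ be finitely many commuting observables, monitored with efficiencies $\eta_\alpha\in[0,1]$. The density matrix solves
\begin{equation}\label{belavkin}
\begin{split}
d\rho={}&\Big(\mathcal L_0(\rho)-\ii\lambda[H,\rho]-\frac{\lambda^2}2\sum_\alpha[N_\alpha,[N_\alpha,\rho]]\Big)dt\\
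&+\lambda\sum_\alpha\sqrt{\eta_\alpha}\,\big(N_\alpha\rho+\rho N_\alpha-2\,\mathrm{Tr}(N_\alpha\rho)\rho\big)dB^\alpha .
\end{split}
\end{equation}
The Lindbladian $\mathcal L_0$ and the Hamiltonian $H$ are arbitrary. The factor $\lambda$ in front of $H$ compensates the Zeno effect. The equation has a unique strong solution, which stays in the set of density matrices \cite{BG}. Write $E_i=|i\rangle\langle i|$ for the pointer states, and set
\[
g_j=(2\sqrt{\eta_\alpha}\,n_{\alpha j})_\alpha,\qquad \Delta_{ij}=\tfrac12\sum_\alpha(n_{\alpha i}-n_{\alpha j})^2,\qquad r_{ij}=\mathcal L_0(E_i)_{jj}.
\]
We assume only that the signal distinguishes the levels, i.e.\ that the vectors $g_j$ are distinct.

As $\lambda\to\infty$, $\rho$ converges to a Markov chain on the pointer states with rates
\[
R_{ij}=r_{ij}+2|H_{ij}|^2/\Delta_{ij},\qquad i\ne j .
\]
This was found in \cite{BBT1} and proved in \cite{BBCCNP} in the Meyer--Zheng topology, which does not see spikes. Spikes were described for two-level models that reduce to a one-dimensional diffusion \cite{TBB,BBT2,BB,BCCNP}.

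\subsection{The spikes}

For $m\in[0,1]$ and $\zeta$ in the closed unit disc, put
\[
\Gamma_{ij}(m,\zeta)=(1-m)E_i+mE_j+\sqrt{m(1-m)}\,\big(\zeta|j\rangle\langle i|+\bar\zeta|i\rangle\langle j|\big).
\]
We always have $\Delta_{ij}\ge|g_i-g_j|^2/8$. Call the pair $(i,j)$ \emph{ideal} if equality holds, that is, if every channel separating $i$ from $j$ has efficiency one.

When $R_{ij}>0$ we define a law $\Theta_{ij}$ on the disc. If the pair is not ideal, $\Theta_{ij}$ is the point mass at $0$. If it is ideal,
\begin{equation}\label{theta}
R_{ij}\,\Theta_{ij}(f)=\E\Big[(r_{ij}+|H_{ij}|^2\chi)\,f\Big(\frac{-\ii H_{ji}\sqrt\chi}{\sqrt{r_{ij}+|H_{ij}|^2\chi}}\Big)\Big],\quad
\chi=\frac{(\int_\R e^{\omega_s/2}ds)^2}{\int_\R e^{\omega_s}ds},
\end{equation}
where $\omega_s=\sqrt{8\Delta_{ij}}\,W_s-4\Delta_{ij}|s|$ and $W$ is a two-sided Brownian motion. The proof will show that $\Theta_{ij}(1)=1$.

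Let $\mathfrak n$ be the measure on $]0,1]$ with density $m^{-2}$ and a unit atom at $1$, so that $\mathfrak n([m,1])=1/m$. Take independent Poisson processes $\Pi_{ij}$ with intensities $R_{ij}\,dt\,\mathfrak n(dm)\,\Theta_{ij}(d\zeta)$, and build a chain $Y$ from $Y_0=i_0$ as follows. Whenever $Y_{t^-}=i$ and $(t,m,\zeta)\in\Pi_{ij}$, draw the arc $\{t\}\times\Gamma_{ij}([0,m],\zeta)$, and let $Y$ jump to $j$ if $m=1$. Let $\K_d$ be the union of these arcs and of the graph of $E_{Y_t}$.

\begin{prop}\label{quantum}
Let $\rho_0=E_{i_0}$ and $T>0$. As $\lambda\to\infty$, the graph $\{(t,\rho_t):t\le T\}$ converges in law, for the Hausdorff distance, to $\K_d\cap\{t\le T\}$.
\end{prop}

Thus a spike never populates a third level, even when a single scalar signal is recorded. Spikes of non-ideal pairs are diagonal. For ideal pairs they are diagonal if $H_{ij}=0$ and pure if $r_{ij}=0$. When both mechanisms drive the transition, each spike carries its own random coherence.

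\section{A time change lemma}\label{sec:time}

Let $\beta$ be a Brownian motion started at $q(y)$, with jointly continuous occupation densities $\ell^v_u$. The process $s_\epsilon(X)$ is a local martingale with bracket $(\lambda cs_\epsilon')^2dt$, and $\nu_\epsilon$ has density $(\lambda cs'_\epsilon)^{-2}\circ s_\epsilon^{-1}$. The classical construction \cite{IM} therefore realizes all the solutions of (\ref{sde}) at once:
\[
X_{A^\epsilon_u}=s_\epsilon^{-1}(\beta_u),\qquad A^\epsilon_u=\int\ell^v_u\,\nu_\epsilon(dv).
\]
Passing to the limit in this formula goes back to Stone \cite{Stone}, and it is the method of \cite{BCCNP}. Let $\tau^\epsilon_u$ be the effective time elapsed at time $A_u^\epsilon$, and let $u_z$ be the hitting time of $q(z)$ by $\beta$.

\begin{lem}\label{time}
Suppose that $\nu_\epsilon\to\nu$ vaguely along a sequence. Set $A_u=\int\ell^v_u\nu(dv)$ and $\tau_u=\int_0^u{\bf 1}_{\beta_r>0}\,dr$. Then almost surely $T_{y\to z}\to A_{u_z}$ and, locally uniformly in $u$,
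\[
\big(A^\epsilon_u,\ X_{A^\epsilon_u},\ \tau^\epsilon_u\big)\to\big(A_u,\ q^{-1}(\beta_u^+),\ \tau_u\big).
\]
\end{lem}

{\bf Proof:} Monotone functions that converge pointwise to a continuous function converge locally uniformly, so we only check pointwise limits. The function $v\mapsto\ell^v_u$ is continuous with compact support, so $A^\epsilon_u\to A_u$. Since $s_\epsilon\to q$ on $]0,\infty[$, we have $s_\epsilon^{-1}(v)\to q^{-1}(v^+)$ for every real $v$. The hitting time of $s_\epsilon(z)$ by $\beta$ tends to $u_z$ almost surely, which gives the claim on $T_{y\to z}$.

Finally $\tau^\epsilon_u=\int\ell^v_u\,e^{-4\epsilon h_1(s_\epsilon^{-1}(v))}dv$. Fix a small $x>0$. The part $v>s_\epsilon(x)$ tends to $\int_{q(x)}^\infty\ell^v_udv$. The rest is at most
\[
\sup_v\ell^v_u\int_0^xe^{-2\epsilon h_1}dq\le Cq(x)\sup_v\ell_u^v ,
\]
because $a\ge0$ makes $h_1$ bounded below near $0$. Let $x\to0$. $\square$

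\section{Strong noise limit for one variable}

We prove Proposition \ref{main} through (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv)$\Rightarrow$(i). The facts on Brownian motion are in \cite[Chapters VI, XI, XII]{RY}.

\subsection{From the time change to the spikes}

Assume (i), so that $A_u=\ell^0_u/2\hat J$. Tanaka's formula gives $\beta^+_u=W_{\tau_u}+\frac12\ell^0_u$, with $W$ a Brownian motion started at $q(y)$. By Skorokhod's lemma and L\'evy's theorem,
\[
(\tfrac12\ell^0_u,\ \beta^+_u)=(L_{\tau_u},\ |\tilde W_{\tau_u}|).
\]
Let $\tau$ range over a compact interval and define $u$ by $\tau^\epsilon_u=\tau$. Since $\tau_u\to\infty$ as $u\to\infty$, Lemma \ref{time} shows that $u$ stays bounded and that $\tau_u=\tau+o(1)$ uniformly. Then (ii) follows from Lemma \ref{time} and the continuity of $(L,|\tilde W|)$.

Assume (ii), realized as an almost sure convergence. Almost surely only one $\tau$ satisfies $L_\tau=\hat JT$, and the effective time at which $t_\epsilon$ reaches $T$ converges to it. Uniform convergence of curves implies Hausdorff convergence of their images. The heights of the excursions of $|\tilde W|$, indexed by $L$, are Poisson with intensity $dL\,dh/h^2$. Before its first zero, $|\tilde W|$ exceeds $q(z)$ with probability $q(y)/q(z)$. The limiting image is therefore $\K\cap\{t\le T\}$, which is (iii).

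Assume (iii). The maximal height of a compact set is continuous for the Hausdorff distance, and in the limit its law has no atom. Hence
\[
\mathbb P[T_{y\to z}>T]\to\big(1-q(y)/q(z)\big)e^{-\hat JT/q(z)}
\]
for all $T>0$ and $z>y$. This is (iv).

\subsection{From the passage times back to the criterion}

By the Ray--Knight theorem, as $v$ decreases from $q(z)$, the process $\ell^v_{u_z}$ is a squared Bessel process. It has dimension $2$ down to $q(y)$ and dimension $0$ afterwards.

\begin{lem}\label{tight}
If the $T_{y\to z}$ are tight, then $\limsup\nu_\epsilon(I)<\infty$ for every compact $I$, and every vague limit of $\nu_\epsilon$ is carried by $]-\infty,0]$.
\end{lem}

{\bf Proof:} Compact subsets of $]0,\infty[$ have mass $O(\lambda^{-2})$. Let $I=[-K,q(y)]$ and $y<z'<z$. For small $\epsilon$ we have $T_{y\to z}\ge\nu_\epsilon(I)\min_{v\in I}\ell^v_{u_{z'}}$. By Ray--Knight this minimum, which does not depend on $\epsilon$, is positive with positive probability. So $\nu_\epsilon(I)$ stays bounded. $\square$

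Now assume (iv) for one $z$, and let $\nu$ be a subsequential limit of $\nu_\epsilon$. Put $\Xi_r=\ell^{-r}_{u_z}$ for $r\ge0$. The variable $\Xi_0$ vanishes with probability $q(y)/q(z)$ and is otherwise exponential with mean $2q(z)$. So (iv) and Lemma \ref{time} say that
\[
\int\Xi_{|v|}\,\nu(dv)\quad\text{has the law of}\quad\Xi_0/2\hat J .
\]
The process $\Xi$ is a martingale with bracket $4\Xi_r\,dr$. Hence $\E\,\Xi_r=\E\,\Xi_0>0$ and $\E[\Xi_r\Xi_{r'}]=\E\,\Xi_0^2+4\min(r,r')\,\E\,\Xi_0$.

Equality of the first moments gives $\nu(\R)=1/2\hat J$. Equality of the second moments then gives $\iint\min(|v|,|v'|)\,\nu(dv)\nu(dv')=0$. So $\nu=\delta_0/2\hat J$ along every subsequence, and Proposition \ref{main} is proved. $\square$

\subsection{The other limits}

To prove Proposition \ref{other}, combine Lemmas \ref{time} and \ref{tight}. The limiting curve is $(A_u,q^{-1}(\beta_u^+))$. The clock $A$ vanishes until $\beta$ reaches $0$ and is constant on the positive excursions, which therefore become spikes. With $\varsigma(l)=\inf\{u:\ell^0_u>2l\}$, set
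\begin{equation}\label{sub}
S(l)=A_{\varsigma(l)}=\int\ell^v_{\varsigma(l)}\,\nu(dv).
\end{equation}
This is $2l\nu(\{0\})$ plus a sum over the negative excursions. By It\^o's excursion theorem it is a subordinator independent of the positive excursions, whose heights have intensity $dl\,dh/h^2$. $\square$

Subordinators of this form are familiar from the theory of Krein strings, see e.g.\ \cite{Yano}.

\section{Strong noise limit for explicit classes of SDEs}\label{sec:classes}

\subsection{Proof of Corollary \ref{conj}}

We have $Z_\epsilon\to\infty$, because $m_\epsilon([1,2])$ has a positive limit while $\pi_\epsilon([1,2])\to0$. The measure $2\hat J\nu_\epsilon$ is the image of $\pi_\epsilon$, a probability whose mass on $[\delta,\infty[$ tends to $0$. So (i) is equivalent to (\ref{crit}).

\underline{Case (a).} For fixed $z$ and small $\epsilon$ we have $s_\epsilon(z)>0$. Keeping only the $u$ with $-\delta\le s_\epsilon(u)\le0$, we see that the integral in (a) is at least $\delta\,\pi_\epsilon\{s_\epsilon<-\delta\}^2$. This gives (\ref{crit}).

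For the other cases we use the following test. Suppose that for each $\eta>0$ there are points $x_\epsilon$, a fixed $x_*>0$ and an integrable function $G$ such that
\begin{equation}\label{test}
\limsup\pi_\epsilon(]0,x_\epsilon[)\le\eta,\qquad s'_\epsilon\le G\ \text{ on }[x_\epsilon,x_*].
\end{equation}
Then $s_\epsilon(x_\epsilon)\ge s_\epsilon(x)-\int_0^xG$ for every $x<x_*$. Hence $\liminf s_\epsilon(x_\epsilon)\ge0$, and (\ref{crit}) follows. We write $\Phi=\log s_\epsilon'$.

\underline{Case (b).} The function $a$ cannot vanish identically near $0$, so $xa/c^2\sim a_0x^{-r}$ with $a_0>0$. Also $c^2\sim c_0x^{2k}$. Since $q'$ is integrable at $0$, there are two possibilities for $b$.

-- \emph{The function $xb/c^2$ has a finite limit.} Then $q'\asymp x^p$ with $p>-1$, and $s_\epsilon(0^+)=-\infty$ for all small $\epsilon$ forces $r>0$. Put $\Lambda=\epsilon^{1/r}$, so that $\epsilon h_1(\Lambda u)\asymp u^{-r}$ for $u\le2$. Comparison with the mass of $[\Lambda,2\Lambda]$ gives, for $\kappa<1$,
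\[
\pi_\epsilon(]0,\kappa\Lambda[)\le C\int_0^\kappa u^{-2k-p}e^{-u^{-r}/C}du .
\]
On $[\kappa\Lambda,x_*]$ we have $s'_\epsilon\le C_\kappa q'$. So (\ref{test}) holds with $x_\epsilon=\kappa\Lambda$ and $\kappa$ small.

-- \emph{We have $xb/c^2\sim b_0x^{-r'}$ with $b_0,r'>0$.} Then $s_\epsilon(0^+)=-\infty$ forces $r>r'$. With $\Lambda=\epsilon^{1/(r-r')}$,
\[
\Lambda^{r'}\Phi(\Lambda u)=(1+o(1))\frac{a_0}ru^{-r}-(1+o(1))\frac{b_0}{r'}u^{-r'},
\]
where the errors depend only on $x=\Lambda u$ and vanish as $x\to0$. The function $\phi(u)=a_0u^{-r}/r-b_0u^{-r'}/r'$ decreases to a negative minimum at some $u_*$. Choose $u_1<u_*$ with $\phi(u_1)<0$. Since $u^{r'}\phi(u)$ is decreasing, $\Phi\le0$ on $[u_1\Lambda,x_*]$ for some fixed $x_*$.

For a small $\kappa>0$ and all small $\epsilon$, $\Lambda^{r'}\Phi(\Lambda u)$ is at least $\phi(u_*)+2\kappa+\kappa u^{-r}$ on $]0,u_1]$. It is at most $\phi(u_*)+\kappa$ on a fixed neighborhood of $u_*$. Hence
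\[
\pi_\epsilon(]0,u_1\Lambda[)\le Ce^{-\kappa\Lambda^{-r'}}\int_0^{u_1}u^{-2k}e^{-\kappa u^{-r}}du\to0,
\]
and (\ref{test}) holds.

\underline{Case (c).} On a small interval $]0,x_*]$ use the coordinate $u=2h_1(x)-2h_1(x_*)$. It increases to $\infty$ as $x\to0$, since $s_\epsilon(0^+)=-\infty$. In this coordinate $m_\epsilon=e^{-\Phi}du/a$ and $d\Phi/du=\epsilon-b/a$. So $\Phi$ is convex in $u$, and it tends to $+\infty$ because $Z_\epsilon<\infty$.

Given $K>0$, let $x_\epsilon<x_*$ be the point where $\Phi=\Phi(x_*)+K$. The function $\Phi$ lies below the corresponding chord up to $x_\epsilon$, and above the extension of that chord beyond $x_\epsilon$. Therefore $\pi_\epsilon(]0,x_\epsilon[)\le C/(e^K-1)$, and $s'_\epsilon\le Ce^K$ on $[x_\epsilon,x_*]$. This is (\ref{test}). $\square$

\subsection{An example}\label{sec:ex}

For $\gamma>0$, and with $\log_+=\max(\log,0)$, consider
\begin{equation}\label{ex}
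dX_t=\lambda^2\epsilon\,X_t^\gamma\log_+(1/X_t)\,dt+\lambda X_t^{(\gamma+1)/2}dB_t,\qquad X_0=1 .
\end{equation}
Here $q(x)=x$ and $2h_1=\log_+^2(1/x)$. Conditions $i)$--$viii)$ of \cite{BB} hold, the qualitative condition $v)$ being read as it is there: $b=o(a)$, and $ae^{-2h_0}/c^2$ is bounded outside each neighborhood of $0$.

\begin{prop}
For the SDE (\ref{ex}):\\
-- If $\gamma<2$, the conclusions of both conjectures hold, although $ix)$ fails for $\gamma>1+1/\sqrt2$.\\
-- If $\gamma=2$ and $\lambda^2=2\hat JZ_\epsilon$, the spikes are Poisson with twice the conjectured intensity.\\
-- If $\gamma>2$, no scaling satisfies the statements of Proposition \ref{main}. For $\lambda^2=e^{(\gamma-1)/\epsilon}$, the limit is that of Proposition \ref{other} with $S$ stable of index $1/(\gamma-1)$.
\end{prop}

{\bf Proof:} For $x<1$ write $x=e^{-u}$ and $u=1/\epsilon+w$. Then
\[
s_\epsilon=1-\int_0^ue^{\epsilon v^2-v}dv,\qquad m_\epsilon=e^{\gamma u-\epsilon u^2}du=e^{(\gamma-1)/\epsilon}e^{(\gamma-2)w-\epsilon w^2}dw,
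\]
and $m_\epsilon([1,\infty[)=1/\gamma$. Note that $\epsilon u^2-u=w+\epsilon w^2$. Splitting the integral at $v=1/2\epsilon$, dominated convergence gives $s_\epsilon\to-e^w$ for fixed $w$. Under $\pi_\epsilon$, up to an event of vanishing probability, $w$ is Gaussian with mean $(\gamma-2)/2\epsilon$ and variance $1/2\epsilon$.

If $\gamma<2$, then $w\to-\infty$ in probability, so (\ref{crit}) holds. For $\gamma>1$, the unit window at $u=(2\gamma-1)/2\epsilon$ contributes $\exp[(2\gamma^2-4\gamma+1+o(1))/4\epsilon]$ to the integral in (a). This diverges when $\gamma>1+1/\sqrt2$.

If $\gamma=2$, half of the mass goes to $w=-\infty$ and half to $w=+\infty$. Thus $\nu_\epsilon\to\delta_0/4\hat J$, and Proposition \ref{main} applies with $2\hat J$ in place of $\hat J$.

If $\gamma>2$ and $\lambda^2=e^{(\gamma-1)/\epsilon}$, dominated convergence gives $\nu_\epsilon\to|v|^{\gamma-3}{\bf 1}_{v<0}\,dv$. By Brownian scaling, $S(\kappa l)$ has the law of $\kappa^{\gamma-1}S(l)$. Any other choice of $\lambda$ multiplies $\nu_\epsilon$ by a scalar, so (i) cannot hold. $\square$

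\section{Strong noise limit with several components}\label{sec:multi}

We now prove Proposition \ref{quantum}. No scale function is available. We cut the trajectory into waiting periods near a pointer state and excursions, and control both with test functions.

Let $\G$ be the generator of (\ref{belavkin}). Put $p_j=\rho_{jj}$, $u_j=g_j-\sum_lp_lg_l$, and use the shorthand $\dot\rho:=\mathcal L_0(\rho)-\ii\lambda[H,\rho]$. The equation reads
\begin{equation}\label{entries}
dp_j=\dot p_j\,dt+\lambda p_j\,u_j\cdot dB,\qquad
d\rho_{ji}=(\dot\rho_{ji}-\lambda^2\Delta_{ij}\rho_{ji})dt+\tfrac\lambda2\rho_{ji}(u_i+u_j)\cdot dB .
\end{equation}
Constants $C$ depend neither on $\lambda\ge1$ nor on the initial state. From $|\rho_{jl}|^2\le p_jp_l$ we get
\[
|\dot p_j|\le C(1+\lambda\sqrt{p_j}),\qquad \|\rho-E_i\|\le C\sqrt{1-p_i}.
\]

\subsection{Corrected populations}

We remove the drift of order $\lambda$ by a corrector, as is usual in homogenization:
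\[
\tilde p_j=p_j+\lambda^{-1}\phi_j(\rho),\qquad \phi_j(\rho)=2\,\mathrm{Re}\sum_{l\ne j}\frac{-\ii H_{jl}\,\rho_{lj}}{\Delta_{jl}} .
\]

\begin{lem}\label{corr}
We have $|\tilde p_j-p_j|\le C/\lambda$ and $|\G\tilde p_j|\le C$. For $i\ne j$,
\[
|\G\tilde p_j-R_{ij}|\le C(\sqrt{1-p_i}+\lambda^{-1}).
\]
Moreover $\E\int_0^1(1-\max_lp_l)^2dt\le C\lambda^{-2}$.
\end{lem}

{\bf Proof:} The terms of order $\lambda$ in $\G\tilde p_j$ cancel by (\ref{entries}). What remains is $\mathcal L_0(\rho)_{jj}+\phi_j(-\ii[H,\rho])+O(1/\lambda)$. The main part is linear in $\rho$ and equals $R_{ij}$ at $\rho=E_i$.

The martingale part of $\tilde p_j$ is therefore bounded on $[0,1]$, and its integrand is $\lambda p_ju_j+O(1)$. Hence $\lambda^2\E\int_0^1\sum_jp_j^2|u_j|^2dt\le C$. If $p_i\ge p_j$ are the two largest populations, the sum is at least $p_j^2|g_i-g_j|^2/2$, and $p_j\ge(1-p_i)/(d-1)$. $\square$

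\subsection{Leaving a pointer state}

Fix $i$, a threshold $\delta<1/2$ and $\sigma>0$. Take any initial states $\rho_0$ tending to $E_i$ as $\lambda\to\infty$. Let $U$ be the first time at which $p_i=1-\delta$, and set $\I[F]=\E\int_0^Ue^{-\sigma t}F(\rho_t)dt$. For $F$ of class $C^2$ on $\{p_i\ge1-\delta\}$, Dynkin's formula reads
\begin{equation}\label{dynkin}
\E[e^{-\sigma U}F(\rho_U)]=F(\rho_0)+\I[\G F-\sigma F].
\end{equation}
By Lemma \ref{corr} and the Markov property, $\I[(1-p_i)^\kappa]\to0$ for every $\kappa>0$.

The key estimate says that the exit involves only one other level.

\begin{lem}\label{one}
There are $\theta\in\,]\frac12,1[$ and $\delta_0>0$ such that, for $\delta<\delta_0$ and distinct $i,j,k$,
\[
\I[(1+\lambda^2p_j)^\theta]\le C,\qquad \E\big[e^{-\sigma U}(p_jp_k)^\theta(\rho_U)\big]\to0 .
\]
The first bound holds for every $j\neq i$, also when $d=2$.
\end{lem}

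{\bf Proof:} Put $y_j=p_j+\lambda^{-2}$, so that $|\dot p_j|\le C\lambda^2y_j$. If $p_j\ge K\lambda^{-2}$ with $K\geq 1$, then $|\dot p_j|\le CK^{-1/2}\lambda^2y_j$ and $p_j/y_j\ge1-1/K$. Before $U$ we have $u_j=g_j-g_i+O(\delta)$. By It\^o's formula the two ratios below are bounded, and
\begin{align*}
\frac{\G y_j^\theta}{\lambda^2y_j^\theta}&=-\frac{\theta(1-\theta)}2|g_j-g_i|^2+O(\delta+K^{-1/2})&&\text{if }p_j\ge K\lambda^{-2},\\
\frac{\G(y_jy_k)^\theta}{\lambda^2(y_jy_k)^\theta}&=-\frac18|g_j-g_k|^2+O(\theta-\tfrac12+\delta+K^{-1/2})&&\text{if }p_j,p_k\ge K\lambda^{-2}.
\end{align*}
For the second line, note that $\frac{\theta^2}2|u_j+u_k|^2-\frac\theta2(|u_j|^2+|u_k|^2)$ equals $-\frac18|u_j-u_k|^2$ at $\theta=\frac12$.

Fix $\theta>\frac12$, $\delta_0$ and $K$ so that both right-hand sides are bounded above by a negative constant. Then everywhere on $\{p_i\ge1-\delta\}$,
\[
\G y_j^\theta\le-C^{-1}\lambda^2y_j^\theta+C\lambda^{2-2\theta},\qquad \G(y_jy_k)^\theta\le C\lambda^{2-2\theta}(y_j^\theta+y_k^\theta).
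\]
By (\ref{dynkin}), the first inequality gives $\I[y_j^\theta]\le C\lambda^{-2\theta}$. The second then gives
\[
\E[e^{-\sigma U}(y_jy_k)^\theta(\rho_U)]\le o(1)+C\lambda^{2-4\theta}\to0.\qquad\square
\]

Let $J\ne i$ be the index of the largest other population at time $U$, and let $\zeta_U$ be the value of $\rho_{Ji}/\sqrt{p_ip_J}$ at that time. By Lemma \ref{one}, $\rho_U-\Gamma_{iJ}(\delta,\zeta_U)\to0$ in probability on $\{U\le T\}$, for every $T$. Put $R_i=\sum_{j\ne i}R_{ij}$.

\begin{lem}\label{exit}
If $\delta_0$ is small enough and $\delta<\delta_0$, then for $j\neq i$ and $f$ continuous on the disc,
\[
\E[e^{-\sigma U}{\bf 1}_{J=j}f(\zeta_U)]\to\frac{R_{ij}\Theta_{ij}(f)}{R_i+\sigma\delta},
\]
the limit being $0$ if $R_{ij}=0$.
\end{lem}

{\bf Proof:} \underline{Time and direction.} Apply (\ref{dynkin}) to $\tilde p_j$. Lemmas \ref{corr} and \ref{one} give
\[
\delta\,\E[e^{-\sigma U}{\bf 1}_{J=j}]=R_{ij}\I[1]+o(1).
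\]
Sum over $j$ and use $\sigma\I[1]=1-\E e^{-\sigma U}$. We get $\I[1]\to\delta/(R_i+\sigma\delta)$, and hence $\E[e^{-\sigma U}{\bf 1}_{J=j}]\to R_{ij}/(R_i+\sigma\delta)$. From now on we may assume $R_{ij}>0$. Put $g=g_j-g_i$.

\underline{Non-ideal pairs.} For $F=|\rho_{ji}|^{2+\kappa}$, (\ref{entries}) gives
\[
\G F\le(2+\kappa)\lambda^2F\Big(-\Delta_{ij}+\frac{1+\kappa}8|u_i+u_j|^2\Big)+C\lambda|\rho_{ji}|^{1+\kappa}.
\]
Since $u_i+u_j=g+O(\delta)$ and $\Delta_{ij}>|g|^2/8$, the bracket is below a negative constant for small $\kappa$ and $\delta_0$. Maximizing over $|\rho_{ji}|$ gives $\G F\le C\lambda^{-\kappa}$. By (\ref{dynkin}), $\E[e^{-\sigma U}F(\rho_U)]\to0$, which is the claim.

\underline{Ideal pairs.} We use the boundary layer variables $z=\lambda\rho_{ji}/p_i$ and $w=\lambda^2p_j/p_i$, which satisfy $|z|^2\le w$. Let $\A$ be the generator of the linear SDE
\begin{equation}\label{layer}
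\begin{split}
dz&=(-\ii H_{ji}-\Delta_{ij}z)dt+\tfrac12z\,g\cdot dB,\\
dw&=\big(r_{ij}+2\,\mathrm{Re}(-\ii H_{ji}\bar z)\big)dt+w\,g\cdot dB .
\end{split}
\end{equation}
Since $\Delta_{ij}=|g|^2/8$, the part of $\A$ without $H_{ji}$ and $r_{ij}$ is $\A_0=\frac12|g|^2(D^2-D)$, where $D=w\partial_w+\frac12z\cdot\nabla_z$. Consider smooth functions $\psi(z,w)$ such that, on $\{|z|^2\le w\}$,
\begin{equation}\label{growth}
|\psi|\le C(1+w),\qquad|\nabla_z\psi|\le C\sqrt{1+w},\qquad|\partial_w\psi|+|\A_0\psi|\le C .
\end{equation}
Put $e=\sqrt{1-p_i}+\lambda^{-1}$. We claim that before $U$,
\begin{equation}\label{approx}
\G(\lambda^{-2}p_i\psi)=\A\psi+O(e\sqrt{1+w}).
\end{equation}

Indeed, without the $\dot\rho$ terms, (\ref{entries}) gives
\[
dw=\lambda w\,g\cdot d\hat B,\qquad dz=-\lambda^2\Delta_{ij}z\,dt+\tfrac\lambda2z\,g\cdot d\hat B,\qquad d\hat B=dB-\lambda u_i\,dt .
\]
The shift in $\hat B$ cancels against the bracket of $\psi$ with $p_i$, so these terms contribute exactly $p_i\A_0\psi$. The $\dot\rho$ terms move the variables with velocities satisfying
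\begin{gather*}
\dot p_i=O(\lambda e),\qquad \lambda^{-2}\dot z=-\ii H_{ji}+O(e),\\
\lambda^{-2}\dot w=r_{ij}+2\,\mathrm{Re}(-\ii H_{ji}\bar z)+O(e\sqrt{1+w}).
\end{gather*}
Here we used $\lambda|\rho_{lj}|\le e\sqrt w$ for $l\ne i,j$. Together with (\ref{growth}) and $\sqrt{1+w}\le C\lambda$, this proves (\ref{approx}).

Lemma \ref{one} gives $\I[(1+w)^\theta]\le C$ with $\theta>\frac12$. By H\"older's inequality, the error in (\ref{approx}) is negligible under $\I$. Moreover, the measures $\psi\mapsto\I[\psi(z,w)]$ are tight and integrate $\sqrt{1+w}$ uniformly. Let $\mu$ be a limit point. For $\psi\in C_c^\infty$, (\ref{dynkin}) and (\ref{approx}) give $\mu(\A\psi)=0$. By Echeverr\'ia's theorem \cite[Theorem 4.9.17]{EK}, a finite measure with this property is invariant for the well-posed equation (\ref{layer}).

That equation is solved by
\begin{equation}\label{sol}
z_t=z_0e^{\xi_t/2}-\ii H_{ji}I_1(t),\qquad w_t-|z_t|^2=(w_0-|z_0|^2)e^{\xi_t}+r_{ij}I_2(t),
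\end{equation}
where $\xi_t=g\cdot B_t-\frac12|g|^2t$ and $I_n(t)=\int_0^te^{n(\xi_t-\xi_s)/2}ds$. By time reversal, $(I_1,I_2)(t)$ has the law of $(\int_0^te^{\xi_s/2}ds,\int_0^te^{\xi_s}ds)$, which increases to a finite limit. As $\xi_t\to-\infty$, there is a unique invariant law $\varpi$. Therefore $\mu=\delta\varpi/(R_i+\sigma\delta)$, and in particular $\varpi(\sqrt{1+w})<\infty$.

For $f$ smooth, take $\psi_f=(1+w)f(z/\sqrt{1+w})$. By homogeneity $\A_0\psi_f=\frac12|g|^2\partial_w^2\psi_f$, so (\ref{growth}) holds. Also $\psi_f=wf(z/\sqrt w)+O(1)$, whence
\[
\lambda^{-2}p_i\psi_f=p_jf(\rho_{ji}/\sqrt{p_ip_j})+O(\lambda^{-2}).
\]
Now (\ref{dynkin}) and (\ref{approx}) yield
\[
\delta\,\E[e^{-\sigma U}{\bf 1}_{J=j}f(\zeta_U)]=\I[\A\psi_f]+o(1)\to\frac{\delta\,\varpi(\A\psi_f)}{R_i+\sigma\delta}.
\]
The appendix shows that $\varpi(\A\psi_f)$ is the right-hand side of (\ref{theta}). Taking $f=1$ and comparing with the first step gives $\Theta_{ij}(1)=1$. Continuous $f$ follow by uniform approximation. $\square$

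\subsection{The excursions}

Let $U'$ be the first time at which $\max_lp_l\ge1-\lambda^{-1/2}$, and let $M=\sup_{t\le U'}p_j$.

\begin{lem}\label{exc}
Let $\rho_0\to\Gamma_{ij}(\delta,\zeta)$, with $\zeta=0$ if the pair is not ideal. Then, in probability,
\[
U'\to0,\qquad \sup_{t\le U'}\|\rho_t-\Gamma_{ij}(p_j(t),\zeta)\|\to0 .
\]
The pair $(M,\rho_{U'})$ converges in law. In the limit, $M$ has law $\delta\mathfrak n$ on $[\delta,1]$, and the final state is $E_j$ if $M=1$ and $E_i$ otherwise.
\end{lem}

{\bf Proof:} Lemma \ref{corr} gives $\E[U'\wedge1]\le C/\lambda$. By the same lemma, each $p_l$ stopped at $U'\wedge1$ differs from a martingale by a process whose supremum has mean $O(1/\lambda)$.

Optional stopping then shows that $\sup_{t\le U'}p_k\to0$ in probability for $k\ne i,j$. At time $U'$, $p_j$ is within $\lambda^{-1/2}$ of $0$ or $1$. So optional stopping also shows that $\mathbb P[M\ge m]\to\delta/m$ for $\delta<m<1$, and that the excursion ends near $E_j$ with probability tending to $\delta$. That event forces $M\ge1-\lambda^{-1/2}$, which identifies the joint law.

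It remains to control $\zeta_t=\rho_{ji}/\sqrt{p_ip_j}$. Fix $0<\kappa<\delta$. As long as $\min(p_i,p_j)\ge\kappa$, (\ref{entries}) gives
\[
d\zeta_t=-\lambda^2\big(\Delta_{ij}-\tfrac18|g_j-g_i|^2\big)\zeta_t\,dt+O(\lambda/\kappa)\,dt ,
\]
with no martingale part. By Lemma \ref{corr} this phase lasts a time $O(\lambda^{-2})$ in probability, so $\zeta_t=\zeta+o(1)$ throughout it. Afterwards, the population that has reached $\kappa$ stays below $\sqrt\kappa$ until $U'$, except with probability $\sqrt\kappa+o(1)$. Then $\rho_{ji}$ and $\zeta\sqrt{p_j(1-p_j)}$ are both $O(\kappa^{1/4})+o(1)$. Let $\kappa\to0$. $\square$

\subsection{Reconstruction of the trajectory}

Fix $\delta<\delta_0$ and alternate the stopping times $U$ and $U'$. Each excursion ends within $C\lambda^{-1/4}$ of a pointer state. Lemmas \ref{exit} and \ref{exc} hold along arbitrary convergent sequences of initial states, so the strong Markov property allows us to iterate them.

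For any fixed number of cycles, the times, directions, coherences, heights and final states thus converge jointly in law. In the limit, a cycle started at $E_i$ waits an exponential time of rate $R_i/\delta$, which is infinite if $R_i=0$. It then chooses $j$ with probability $R_{ij}/R_i$, and draws $(m,\zeta)$ from $\delta\mathfrak n\otimes\Theta_{ij}$ restricted to $m\ge\delta$. These are exactly the arcs of $\K_d$ with $m\ge\delta$. Almost surely finitely many of them occur before $T$, and none at $T$.

During a waiting period, $\rho$ is within $C\sqrt\delta$ of the current pointer state. During an excursion, whose duration tends to $0$, the range of $\rho$ is within Hausdorff distance $C\sqrt\delta+o(1)$ of the corresponding arc, by Lemma \ref{exc} and continuity. Erasing the arcs with $m<\delta$ moves $\K_d$ by at most $C\sqrt\delta$. The Prokhorov distance between the two laws in Proposition \ref{quantum} thus has upper limit at most $C\sqrt\delta$. Letting $\delta\to0$ finishes the proof. $\square$

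For an arbitrary initial state, the first paragraph of the proof of Lemma \ref{exc} shows that $U'\to0$. Optional stopping shows that $\rho_{U'}$ is near $E_j$ with probability tending to $p_j(\rho_0)$. Proposition \ref{quantum} then holds on every interval $[t_0,T]$ with $t_0>0$, with this law for $Y_0$.

\section{Discussion}

For one variable, Poisson spikes appear exactly when the invariant measure, read in the scale $s_\epsilon$ and suitably normalized, concentrates locally at the origin. Concentration in the variable $x$ is not enough, because $s_\epsilon$ stretches a vanishing neighborhood of $0$ over the whole negative axis. Mass spread on that axis stands for long trapping periods, and these make the clock random.

For monitored systems, the heights of the spikes are fixed by the jump rates alone. For ideal detectors the coherences (\ref{theta}) retain more: they show how each rate is shared between the bath and the Hamiltonian.

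Two questions remain open:\\
-- We have not treated non-Hermitian measurement operators. The phase of the coherence can then move during a spike.\\
-- Our proof for several components uses the fact that the measurement acts diagonally. It does not cover a general SDE in $\R^d$ whose linearization at the fixed point mixes directions.

\appendix
\section{The law of the coherence}

We compute $\varpi(\A\psi_f)$. Start (\ref{layer}) at $(0,0)$. By the time reversal after (\ref{sol}) and dominated convergence, $\E\,\A\psi_f(z_t,w_t)\to\varpi(\A\psi_f)$. Dynkin's formula and $\psi_f=wf(z/\sqrt w)+O(1)$ then give
\[
\varpi(\A\psi_f)=\lim_{t\to\infty}\frac1t\,\E\big[w_tf(z_t/\sqrt{w_t})\big]=\lim_{t\to\infty}\frac1t\,\E\big[I_2F(I_1^2/I_2)\big],
\]
where $F(\chi)$ is the expression inside the expectation in (\ref{theta}).

Expand the factor $I_2=\int_0^te^{\xi_t-\xi_s}ds$ and use $e^{\xi_t-\xi_s}$ as a Cameron--Martin density. Under the new measure, $r\mapsto\xi_s-\xi_{s+r}$ has the law of $\omega$ on $[-s,t-s]$. Hence
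\[
\frac1t\,\E\big[I_2F(I_1^2/I_2)\big]=\frac1t\int_0^t\E F(\chi_{[-s,t-s]})\,ds,\qquad \chi_I:=\frac{(\int_Ie^{\omega/2})^2}{\int_Ie^\omega}.
\]
A similar change of measure underlies the Dieker--Yakir formula for Pickands' constants \cite{DY}.

To pass to the limit, put $G=\int_\R\min(1,e^{\omega_s/2})ds$. All its moments are finite, by Minkowski's inequality and $\E e^{\omega_s/2}=e^{-\Delta_{ij}|s|}$. The Cauchy--Schwarz inequality gives $(\int_Ie^{\omega/2})^2\le G\,(G+\int_Ie^\omega)$, so that
\[
\chi_I\le G+G^2\Big/\!\int_Ie^\omega .
\]
For $t\ge2$ the interval $[-s,t-s]$ contains $[0,1]$ or $[-1,0]$. On each of these, the reciprocal of $\int e^\omega$ has all moments by Jensen's inequality. Since $|F(\chi)|\le C(1+\chi)$, dominated convergence gives $\varpi(\A\psi_f)=\E F(\chi)$, as required.

\end{document}
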